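# A short proof that a ruled variety is determined by its group of birational transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Esser, Regeta, Urech and van Santen proved that the abstract group Bir(X) determines a ruled complex variety X, up to birational equivalence and automorphisms of ℂ. We give a short, self-contained proof by elementary field theory. It uses no topology on Bir(X), no algebraic groups, and no isomorphism theorem for linear groups.

## 1. Introduction

All fields have characteristic zero, and all varieties are irreducible. We give a new proof of the main theorem of [CERUvS].

**Theorem 1** ([CERUvS, Theorem 1.2]). *Let $X$ and $Y$ be varieties over an uncountable algebraically closed field $k$, and let $s\ge1$. Suppose that $\operatorname{Bir}(X)\cong\operatorname{Bir}(\mathbb A^s\times Y)$ as abstract groups. Then $X$ is birational to $\mathbb A^s\times Z$, where $Z$ is birational to the base change of $Y$ by a field automorphism of $k$.*

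### Previous work

Cantat [C] proved that $\operatorname{Bir}(\mathbb P^n)$ characterizes $\mathbb P^n$ birationally among complex varieties of dimension at most $n$. Regeta, Urech and van Santen removed the bound on the dimension and proved that $\operatorname{Bir}(X)$ detects ruledness [RUvS2, Theorems 1.1 and 1.2].

The only earlier proof of Theorem 1 that I know is the one in [CERUvS]. It first shows that isomorphisms preserve unipotent elements. That step rests on the theory of the Zariski topology on $\operatorname{Bir}(X)$ from [RUvS1] and on [RUvS2, Theorem 6.1], which in turn uses a generalized Rosenlicht theorem and a descent theorem for unipotent elements. The proof then takes $s$ maximal, applies a structure theorem of Brion, and treats $s>1$ and $s=1$ separately. Both cases end with O'Meara's classification of abstract isomorphisms between linear groups.

### What is new

The contribution of this note is the proof, which uses none of the results above. It has two steps.

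1. A derivation extracted from a degenerating birational map shows that *one* translation is sent to a translation (Sections 3 and 4).
2. The centralizer of that one translation determines all the translations, and these determine the function field (Section 2).

In particular, this also reproves the characterizations of rationality and ruledness in [RUvS2].

A *function field* over $k$ is a finitely generated extension of $k$. Recall that $\operatorname{Bir}(X)\cong\operatorname{Aut}_k k(X)$. The notation $K(x)$ or $N(y)$ always means a simple transcendental extension. For $a\in K$, let $\tau_a$ be the $K$-automorphism $x\mapsto x+a$ of $K(x)$. We use the same notation for $N(y)$.

We prove the following more precise statement. It applies to every ruling, with no maximality assumption.

**Theorem 2.** *Let $K$ and $M$ be function fields over an uncountable algebraically closed field $k$, and let $\Xi\colon\operatorname{Aut}_kK(x)\to\operatorname{Aut}_kM$ be a group isomorphism. Then $M=N(y)$ for some subfield $N\supset k$ and some $y$, and there is a field isomorphism $\varphi\colon K\to N$ with $\Xi(\tau_a)=\tau_{\varphi(a)}$ for all $a\in K$.*

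Beyond basic field theory, we use three textbook facts.

* **Dedekind's lemma.** Distinct automorphisms of a field $N$ are linearly independent over $N$.
* **Newton–Puiseux.** If $\kappa$ is algebraically closed, then so is $\bigcup_n\kappa((t^{1/n}))$.
* **Jordan–Dickson.** For an infinite field $K$, the group $\operatorname{PSL}_2(K)$ is simple, and it is generated by the upper and lower unitriangular matrices.

### Sources of ideas

Following large abelian subgroups through an abstract isomorphism is the strategy of [D], [RUvS2] and [CERUvS]. Matsusaka and Mumford [MM] showed that birational maps can degenerate only when the special fibre is ruled, and Lemma 5 is an equivariant variant of this for constant families. The associated specialization homomorphism is studied in [CJS]. The proof of Lemma 5 was suggested by the construction of Peterzil and Steinhorn [PS], which attaches a one-dimensional subgroup to an unbounded curve in a definable group. It also uses the standard local slice argument for locally nilpotent derivations. No result from these papers is assumed.

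## 2. One translation determines the field

Let $K$ be a function field over $k$. Put $G=\operatorname{Aut}_kK(x)$ and $U=\{\tau_a:a\in K\}\cong(K,+)$.

**Lemma 3.**

(a) *If $h\in G$ and $h\tau_1h^{-1}=\tau_c$ with $c\in K^*$, then $h(K)=K$ and $h\tau_ah^{-1}=\tau_{c\,h(a)}$ for all $a\in K$.*

(b) *$U$ is the centralizer in $G$ of a finite set $S\subset U$ containing $\tau_1$.*

(c) *$U$ is the largest abelian normal subgroup of the centralizer $C$ of $\tau_1$ in $G$.*

*Proof.* (a) For $c\neq0$, the fixed field of $\tau_c$ is $K$. Indeed, the zeros and poles in $\overline K$ of a nonzero invariant function form a finite set stable under adding $c$, so there are none. Since $h$ maps the fixed field of $\tau_1$ onto that of $\tau_c$, we get $h(K)=K$.

Next, $\tau_c(h(x))=h(x)+1$, so $x-c\,h(x)$ is fixed by $\tau_c$ and lies in $K$. The automorphism $h\tau_ah^{-1}$ fixes $K$ pointwise and sends $h(x)$ to $h(x)+h(a)$. It therefore sends $x$ to $x+c\,h(a)$.

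(b) Let $a_1,\dots,a_n$ generate $K$ over $k$, and put $S=\{\tau_1,\tau_{a_1},\dots,\tau_{a_n}\}$. Clearly $U$ centralizes $S$. If $h$ centralizes $S$, then (a) and its proof, with $c=1$, give $h(a_i)=a_i$ and $h(x)-x\in K$. So $h\in U$.

(c) By (a), $U$ is normal in $C$. Let $h$ lie in an abelian normal subgroup of $C$. For each $a\in K$, that subgroup contains $h\tau_ah^{-1}\tau_a^{-1}=\tau_{h(a)-a}$. This element commutes with $h$, so $h$ fixes $b=h(a)-a$. Thus $(h-1)^2=0$ as an additive operator on $K$. Applying this operator to $a^2$ gives
$$0=(a+2b)^2-2(a+b)^2+a^2=2b^2 .$$
Hence $h$ fixes $K$ pointwise. Since $h(x)-x\in K$, we get $h\in U$. ∎

**Proposition 4.** *Let $K$ and $N$ be function fields over $k$, and let $\Xi\colon\operatorname{Aut}_kK(x)\to\operatorname{Aut}_kN(y)$ be an isomorphism with $\Xi(\tau_1)=\tau_1$. Then there is a field isomorphism $\varphi\colon K\to N$ with $\Xi(\tau_a)=\tau_{\varphi(a)}$ for all $a\in K$.*

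*Proof.* By Lemma 3(c), applied on both sides, $\Xi(\tau_a)=\tau_{\varphi(a)}$ for an additive bijection $\varphi\colon K\to N$ with $\varphi(1)=1$.

For $a\in K^*$, let $h_a$ be the $K$-automorphism $x\mapsto x/a$. It conjugates $\tau_b$ to $\tau_{ab}$. So $\Xi(h_a)$ conjugates $\tau_{\varphi(b)}$ to $\tau_{\varphi(ab)}$, and in particular $\tau_1$ to $\tau_{\varphi(a)}$. By Lemma 3(a), $\Xi(h_a)$ restricts to an automorphism $\sigma_a$ of $N$, and
$$\varphi(ab)=\varphi(a)\,\sigma_a(\varphi(b))\qquad(b\in K).$$
This also holds for $a=0$ if we set $\sigma_0=\mathrm{id}$. The identity $\varphi((a+1)b)=\varphi(ab)+\varphi(b)$ now reads
$$\varphi(a+1)\,\sigma_{a+1}=\varphi(a)\,\sigma_a+\mathrm{id}.$$
For $a\ne0$, Dedekind's lemma forces $\sigma_a=\mathrm{id}$. So $\varphi$ is multiplicative. ∎

## 3. Degenerating automorphisms

Call an automorphism of a function field a *shift* if it equals $\tau_1$ for some presentation of that field as $N(y)$, with $N$ containing the ground field. This section provides a source of shifts.

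Let $\kappa$ be algebraically closed, let $k$ be an algebraic closure of $\kappa(t)$, and let $L$ be a function field over $\kappa$. Put
$$M=\operatorname{Frac}(L\otimes_\kappa k).$$
Geometrically, an element of $\operatorname{Aut}_kM$ is a one-parameter family of birational maps of a model of $L$. The subgroup $\operatorname{Aut}_\kappa L\subset\operatorname{Aut}_kM$ consists of the constant families.

Embed $k$ in $\bigcup_n\kappa((t^{1/n}))$ over $\kappa(t)$, and write $v$ for the order in $t$ of a series. Note that $t^j\in k$ for all $j\in\mathbb Q$. By Gaussian elimination over $\kappa$, each nonzero element of $L\otimes_\kappa k$ can be written as
$$\sum_i l_i\otimes c_i,\qquad l_i\in L^*,\quad c_i\in k^*,\quad\text{with the } v(c_i)\text{ pairwise distinct.}\tag{1}$$
The series $\sum l_ic_i$ has order $\min_i v(c_i)$, so it is nonzero. Thus $M$ embeds in $\bigcup_nL((t^{1/n}))$, and $\operatorname{Aut}_\kappa L$ acts on $M$ coefficientwise.

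Let $\mathcal O=\{f\in M:v(f)\ge0\}$. Taking the constant term, $f\mapsto\bar f$, identifies the residue field of $\mathcal O$ with $L$. The group
$$G_v=\{g\in\operatorname{Aut}_kM: v\circ g=v\}$$
acts on this residue field. This gives a *specialization homomorphism*
$$\rho\colon G_v\to\operatorname{Aut}_\kappa L,$$
which is the identity on $\operatorname{Aut}_\kappa L\subset G_v$.

**Lemma 5.** *Let $g\in\operatorname{Aut}_kM$ with $g\notin G_v$, and let $H$ be the group of elements of $\operatorname{Aut}_\kappa L$ that commute with $g$. Then $H$ centralizes some $\gamma\in\operatorname{Aut}_\kappa L$ that is either a shift or of order two.*

For $L=\kappa(y)$, the two cases of the proof are illustrated by $g(y)=y+1/t$, which gives $\gamma(y)=y+1$, and by $g(y)=ty$, which gives $\gamma(y)=-y$.

*Proof.* **A subring of $L$.** Consider the $\kappa$-algebras
$$R=\sum_{j\in\mathbb Q}g(L)\,t^j\subset M,\qquad A=\{\bar r: r\in R\cap\mathcal O\}\subset L,$$
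where $R$ consists of finite sums. We claim that $\operatorname{Frac}A=L$.

Let $l\in L^*$. Since $g$ is surjective, $l=p/q$, where $p$ and $q$ are finite sums $\sum g(l_i)c_i$ with $l_i\in L$ and $c_i\in k$. Dividing both by $t^{v(q)}$, we may assume $v(p)=v(q)=0$. Then $l=\bar p/\bar q$. Truncating the series $c_i$ at a sufficiently high order turns $p$ and $q$ into elements of $R\cap\mathcal O$ with the same constant terms. So $\bar p,\bar q\in A$, which proves the claim.

**A derivation of $L$.** The derivation $\partial=t\,\frac{d}{dt}$ kills $L$. It preserves $\kappa(t)$, hence its algebraic closure $k$, and hence $M$. Put $\theta=g\partial g^{-1}$. This derivation kills $g(L)$ and agrees with $\partial$ on $k$, so
$$\theta\big(g(l)\,t^j\big)=j\,g(l)\,t^j\qquad(l\in L,\ j\in\mathbb Q).\tag{2}$$

Let $z_1,\dots,z_d$ be a transcendence basis of $L/\kappa$, and thus of $M/k$. Since $\theta-\partial$ is a $k$-derivation of $M$,
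$$\theta=\partial+\sum_i\theta(z_i)\frac{\partial}{\partial z_i}.$$
Set
$$m=\max\{0,\,-v(\theta z_1),\dots,-v(\theta z_d)\},\qquad D=t^m\theta .$$
The derivations $\partial/\partial z_i$ act coefficientwise on series, so neither they nor $\partial$ decrease $v$. Hence $v(Df)\ge v(f)$ for all $f\in M$. Therefore $D$ induces a $\kappa$-derivation $\xi$ of $L$, given by
$$\xi(\bar f)=\overline{Df}\qquad(f\in\mathcal O).$$
Each element of $H$ fixes $t^m$ and commutes with $g$, with $\partial$, and with taking constant terms. So $H$ commutes with $\xi$.

**Case $m>0$.** By the choice of $m$, some $\xi(z_i)$ is nonzero. Since $\operatorname{Frac}A=L$, the derivation $\xi$ does not vanish on $A$. By (2), $D^n(g(l)t^j)$ is a rational multiple of $g(l)t^{j+nm}$. So for each $r\in R$ we have $v(D^nr)>0$ for large $n$. Hence every element of $A$ is killed by a power of $\xi$.

We can therefore choose $a\in L$ with $\xi a\neq0$ and $\xi^2a=0$. Put $y=a/\xi a$, and let $N$ be the field $\ker\xi\subset L$. Then $\xi y=1$, so $y$ is transcendental over $N$. If $f\in L$ and $\xi^{n+1}f=0$, then $\xi^nf\in N$, and $f-(\xi^nf)\,y^n/n!$ is killed by $\xi^n$. By induction, $A\subset N[y]$. Hence $L=N(y)$.

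Each $h\in H$ commutes with $\xi$, so $h(N)=N$ and $h(y)-y\in N$. Thus $h$ commutes with the shift $\gamma=\tau_1$ of $N(y)$.

**Case $m=0$.** Now $\theta=D$ preserves $\mathcal O$. Let $r=\sum_j g(l_j)t^j\in R\cap\mathcal O$. By (2), each term of this sum is obtained from $r$ by applying a polynomial in $\theta$ with rational coefficients. So each term lies in $\mathcal O$. Consequently
$$A=\sum_{j\in\mathbb Q}A_j,\qquad\text{where } A_j=\{\bar r: r\in g(L)t^j\cap\mathcal O\}.$$
The sum is direct, because $\xi$ acts on $A_j$ as multiplication by $j$. Also $A_iA_j\subset A_{i+j}$, so this is a grading of the $\kappa$-algebra $A$.

We have $A_j\neq0$ exactly when $j$ belongs to the group $\Lambda=v(g(L^*))$. If $\Lambda$ were zero, then $g$ would preserve the order of every sum (1), and so would lie in $G_v$. Thus $\Lambda\neq0$. Since $g(L)$ is finitely generated over $\kappa$, it lies in some $L((t^{1/n}))$. So $\Lambda$ is infinite cyclic.

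Let $\chi\colon\Lambda\to\{\pm1\}$ be the nontrivial character. Multiplication by $\chi(j)$ on $A_j$ defines an automorphism $\gamma$ of $A$ of order two, and it extends to $L=\operatorname{Frac}A$. Each $h\in H$ preserves $g(L)$, hence each $A_j$, and so commutes with $\gamma$. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* Let $U$ and $S$ be as in Lemma 3, and let $w$ be the $K$-automorphism $x\mapsto1/x$. The group
$$P=\langle U,\,wUw^{-1}\rangle\cong\operatorname{PSL}_2(K)$$
is simple. In Steps 1–3 we use $\Xi$ to regard $U$, $S$, $w$ and $P$ as lying in $\operatorname{Aut}_kM$. There, $U$ is still uncountable, torsion-free, and equal to the centralizer of $S$.

**Step 1: choosing a parameter.** The field $M$ and the finitely many automorphisms in $S\cup\{w\}$ are defined over a countable algebraically closed subfield $k_0\subset k$. That is, $M=\operatorname{Frac}(M_0\otimes_{k_0}k)$ for a function field $M_0/k_0$, and $S\cup\{w\}\subset\operatorname{Aut}_{k_0}M_0$.

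A $k$-automorphism of $M$ is determined by its values on finitely many generators of $M_0/k_0$. Only countably many elements of $M$ are algebraic over $M_0$. Since $U$ is uncountable, there are $u\in U$ and $f\in M_0$ with $u(f)$ transcendental over $M_0$.

A transcendence basis $B$ of $k/k_0$ is also one of $M/M_0$. By the exchange lemma, there is $t\in B$ such that $u(f)$ is transcendental over $M_0(B\setminus\{t\})$. Let $\kappa$ be the algebraic closure of $k_0(B\setminus\{t\})$ in $k$, and let $L=M_0\kappa\subset M$. We are now in the setting of Section 3. Since $f\in L$ and $u(f)\notin L$, we have
$$S\cup\{w\}\subset\operatorname{Aut}_\kappa L,\qquad u\notin\operatorname{Aut}_\kappa L .$$

**Step 2: some element of $U$ lies outside $G_v$.** Suppose that $U\subset G_v$. Since $w\in G_v$, we get $P\subset G_v$. The homomorphism $\rho$ fixes $S$ pointwise, so it is nontrivial on $P$. As $P$ is simple, $\rho$ is injective on $P$.

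The element $\rho(u)$ commutes with $\rho(S)=S$, so it lies in $U$. Thus $u$ and $\rho(u)$ are elements of $P$ with the same image under $\rho$. Hence $u=\rho(u)\in\operatorname{Aut}_\kappa L$, contradicting Step 1.

**Step 3: $U$ contains a shift of $M$.** Take $g\in U\setminus G_v$. It commutes with $S$. By Lemma 5, some $\gamma\in\operatorname{Aut}_\kappa L$ commutes with $S$ and is either a shift of $L$ or of order two. Since $U$ is the centralizer of $S$, we have $\gamma\in U$. Since $U$ is torsion-free, $\gamma$ is a shift, say for the presentation $L=N_0(y)$. Extending scalars to $k$ gives $M=N(y)$ with $N=N_0k$, and $\gamma$ is the $N$-automorphism $y\mapsto y+1$.

**Step 4: conclusion.** We have found a presentation $M=N(y)$ and an element $b\in K^*$ with $\Xi(\tau_b)=\tau_1$. The elements $\tau_b$ and $\tau_1$ are conjugate in $\operatorname{Aut}_kK(x)$, and a conjugate of a shift is a shift. So, after changing the presentation $M=N(y)$, we have $\Xi(\tau_1)=\tau_1$. Proposition 4 finishes the proof. ∎

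*Proof of Theorem 1.* Apply Theorem 2 with $K=k(Y)(x_1,\dots,x_{s-1})$, $x=x_s$ and $M=k(X)$. Extending $\varphi$ by $x\mapsto y$ gives a field isomorphism
$$\Phi\colon k(Y)(x_1,\dots,x_s)\to k(X).$$

As in [CERUvS, Lemma 2.1], the constants of a function field $F/k$ are exactly the elements that have $n$-th roots in $F$ for all $n$. Indeed, if $f\in F\setminus k$, then an $n$-th root of $f$ has degree $n$ over $k(f)$, whereas the algebraic closure of $k(f)$ in $F$ is finite over $k(f)$. So $\Phi$ restricts to an automorphism $\sigma$ of $k$.

Let $Z$ be a $k$-variety with function field $\Phi(k(Y))$. Then $\Phi$ induces a $k$-isomorphism $k(Y)\otimes_{k,\sigma}k\cong k(Z)$, so $Z$ is birational to the base change of $Y$ by $\sigma$. Finally, $k(X)$ is generated over $k(Z)$ by the algebraically independent elements $\Phi(x_1),\dots,\Phi(x_s)$. Hence $X$ is birational to $\mathbb A^s\times Z$. ∎
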